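# Penrose Tilings as Tilting Bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the complete rhombus tilings of the plane are exactly the tilting collections of line bundles on a single toric quasifold, which contains the symplectic Penrose kite, and that Chern classes single out the quasicrystals among them. The classification holds in every dimension. In the rational case it determines all tilting bundles that are sums of tautological line bundles on Lawrence toric and hypertoric orbifolds.

## Introduction

Prato's extension of the Delzant construction [Pr] attaches a symplectic quasifold to every simple convex polytope, rational or not. Battaglia and Prato applied it to the Penrose kite [BP2]. They found that all kites of all kite and dart tilings give the same quasifold $M_0^+$. The construction therefore sees the tile but not the tiling, and in [BP2, Remark 5.2] they raise the problem of telling different tilings apart. Their proposal is to let the quasifold vary with the tiling.

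In this article we keep the quasifold fixed and look for the tilings among the bundles that it carries. Recall that a collection of line bundles is *tilting* if it has no higher extensions and generates the derived category. The model is Beilinson's collection $\mathcal O,\dots,\mathcal O(n)$ on projective space. To the five vectors of the pentagonal star we attach a toric quasifold $X$, containing $M_0^+$, whose line bundles are indexed by $\mathbb Z^5$. The vertices of a rhombus tiling are also naturally points of $\mathbb Z^5$. Our main result is that

*a set of line bundles on $X$ is tilting if and only if it is the vertex set of a complete rhombus tiling of the plane* (Theorem 4.1).

Here "complete" means that any two ribbons of different directions cross, and that each of the five families of ribbons is infinite on both sides. No quasiperiodicity is assumed. We then show that the Chern classes of a tilting collection cannot be confined to a region narrower than de Bruijn's window, and that the narrowest collections are those which fit in a translate of it (Theorem 5.2). The Penrose tilings are of this kind, and de Bruijn's parameter is the center of their Chern classes.

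Theorem 4.1 holds for any finite spanning set of nonzero vectors in any quasilattice of $\mathbb R^n$, and also on the associated hypertoric quasifold. For a lattice, the spaces are the Lawrence toric and hypertoric orbifolds of [BD, HS]. Tilting bundles on them were constructed by Halpern-Leistner and Sam [HLS], McBreen and Webster [MW], Špenko and Van den Bergh [SV1, SV2] and Hikita [Hi]. These bundles come from the lattice points of a zonotope, or equivalently from a periodic arrangement of straight hyperplanes. We obtain the full list, which can be exponentially longer (Corollary 4.5, Remark 4.6), and we know of no earlier classification in arbitrary dimension. The closest results are in dimension three: Bocklandt's description of toric noncommutative crepant resolutions by dimer models [Bo], and the work of Iyama and Wemyss on $cA$ singularities [IW]. Zonotopal tilings also occur in [AP], where they index the varieties rather than the bundles.

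The combinatorial notion behind the proof is separation. It is due to Leclerc and Zelevinsky [LZ], and in general to Galashin and Postnikov [GP], who showed that the largest separated subsets of a cube are the tilings of a zonotope. We need a version for all of $\mathbb R^n$, where cardinality is not available. The use of Koszul complexes to prove generation comes from [SV1, HLS].

Section 1 characterizes tilings by their vertex sets. Section 2 constructs the quasifolds, and Section 3 computes the cohomology of their line bundles. The classification is proved in Section 4, and Section 5 deals with Chern classes and Penrose tilings. The Appendix states the standard results that we quote.

## 1. Tilings and Separated Sets

Fix nonzero vectors $Y_1,\dots,Y_d$ spanning $\mathbb R^n$, and let $\pi\colon\mathbb R^d\to\mathbb R^n$ send $e_j$ to $Y_j$. Put
$$\mathfrak n=\ker\pi,\qquad E=\mathfrak n^\perp=\{(\langle m,Y_j\rangle)_j\mid m\in(\mathbb R^n)^*\}.$$
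A set $I$ of indices is *independent*, or a *basis*, if the corresponding vectors are. We write $x_I$ for the $I$-coordinates of $x\in\mathbb R^d$.

A *circuit* is a nonzero $c\in\mathfrak n$ of minimal support. We say that $x$ *contains* $c$ if $x_jc_j>0$ for all $j\in\operatorname{supp}c$. Every nonzero element of $\mathfrak n$ is a sum of circuits that it contains.

**Definition 1.1 (Separated set).** A set $S\subset\mathbb Z^d$ is *separated* if no difference of two of its points contains a circuit.

A *cube of type $I$ over $b\in\mathbb Z^I$* is a set $s+[0,1]^I$ with $s\in\mathbb Z^d$ and $s_I=b$. We write $T(S)$ for the union of all cubes, of any dimension, whose vertices lie in $S$.

**Definition 1.2 (Tiling).** A *tiling* is a union $T$ of cubes that $\pi$ maps homeomorphically onto $\mathbb R^n$. It is *complete* if, for every basis $B$ and every $b\in\mathbb Z^B$, it contains a cube of type $B$ over $b$.

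**Remark 1.3.** Suppose that no two of the $Y_j$ are parallel. Consider a face-to-face tiling of $\mathbb R^n$ by parallelotopes with edges among the $Y_j$, having a vertex at the origin. We lift it to $\mathbb R^d$ by replacing each step $\pm Y_j$ of an edge path with $\pm e_j$. This is consistent because $\mathbb R^n$ is simply connected. Thus such tilings, up to translation, are the tilings of Definition 1.2, up to translation by $\mathbb Z^d$.

**Lemma 1.4.** Let $T$ be a union of cubes and let $f\colon\mathbb R^d\to\mathbb R^n$ be linear. Suppose that $f$ maps the tangent cone of $T$ at each vertex bijectively onto $\mathbb R^n$. Then $f$ maps each connected component of $T$ homeomorphically onto $\mathbb R^n$.

**Proof.** Within sup-distance less than $1$ of a vertex, $T$ coincides with its tangent cone. Every point of $T$ is within sup-distance $1/2$ of a vertex. Only finitely many cones occur, and on each of them $f$ has a Lipschitz inverse. Hence $f|_T$ is a local homeomorphism, and there is an $r>0$ such that through every $x\in T$ passes a section defined on the ball of radius $r$ about $f(x)$. It follows that $f|_T$ is a covering of $\mathbb R^n$. ∎

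**Proposition 1.5.** The vertex set of a tiling is separated.

**Proof.** For $\lambda\in\mathbb R_{>0}^d$ let $\pi_\lambda(e_j)=\lambda_jY_j$. The tangent cones of the tiling $T$ are invariant under positive rescalings of the coordinates. By Lemma 1.4, $\pi_\lambda\colon T\to\mathbb R^n$ is a homeomorphism.

Regard the coordinate $x_i$ as a function on $\mathbb R^n$ through this homeomorphism. On a tile of type $B$ it is constant if $i\notin B$. If $i\in B$, its differential is $\lambda_i^{-1}$ times the $i$-th element of the basis dual to $(Y_j)_{j\in B}$. So $x_i$ is $(C/\lambda_i)$-Lipschitz, with $C$ independent of $\lambda$.

Suppose that a difference of vertices $a=s'-s$ contains a circuit $c$. Take $\lambda_j=c_j/a_j$ on the support of $c$ and $\lambda_j=\varepsilon$ elsewhere. Then $\pi_\lambda(a)=O(\varepsilon)$. For $i\in\operatorname{supp}c$ the Lipschitz bound gives $a_i=O(\varepsilon)$, so $a_i=0$, a contradiction. ∎

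**Lemma 1.6.** If $S$ is separated, then $\pi$ is injective on $T(S)$.

**Proof.** If $x\ne x'$ have the same image, then $x'-x$ contains a circuit $c$. Round $x_j$ down and $x'_j$ up where $c_j>0$, do the opposite where $c_j<0$, and round the other coordinates arbitrarily. We obtain two points of $S$ whose difference contains $c$. ∎

In particular, a tiling with vertex set $S$ equals $T(S)$. The next notion replaces maximal cardinality.

**Definition 1.7 (Determining set).** A function $f\colon\mathbb Z^d\to\mathbb R$ is *split* if $f(x)=\sum_Bf_B(x_B)$, where $B$ runs over the bases and the $f_B$ are arbitrary functions. A set $S\subset\mathbb Z^d$ is *determining* if the only split function that vanishes on $S$ is zero.

**Proposition 1.8.** If $S$ is separated and determining, then $T(S)$ is a complete tiling.

**Proof.** *Step 1: clipping to a box.* Let $K=\prod_j[\alpha_j,\beta_j]$, with integers $\alpha_j<\beta_j$. Let $\kappa\colon\mathbb R^d\to K$ be the nearest point map, and put $F=\kappa(S)$. Since $\kappa$ is nondecreasing in each coordinate, $F$ is separated.

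Call *walls* the pairs of integers $(j,t)$ with $\alpha_j\le t<\beta_j$. Encode $x\in K\cap\mathbb Z^d$ by the set of walls with $x_j>t$. Call a set of walls *admissible* if its indices $j$ are distinct and form an independent set.

A set of walls shattered by $F$ (see the Appendix) is admissible. Indeed, two walls with the same index cannot be shattered. If the indices included the support of a circuit, two opposite patterns would give a difference containing that circuit.

For each admissible set consider the product of the indicator functions of $x_j>t$ over its walls. These products are linearly independent on $K\cap\mathbb Z^d$. If a combination $f$ of them vanishes on $F$, then $f\circ\kappa$ is split and vanishes on $S$, so $f=0$. Together with Theorem A.1 this gives
$$|F|\ \ge\ \#\{\text{admissible sets}\}\ \ge\ \#\{\text{shattered sets}\}\ \ge\ |F|.$$
Equality holds throughout, and by Theorem A.1 every admissible set is strongly shattered. Therefore $T(F)$ contains a cube of type $B$ over $b$ whenever $B$ is a basis and $\alpha_j\le b_j<\beta_j$ for $j\in B$.

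*Step 2: removing the box.* Fix a basis $B$. The projection $S\to\mathbb Z^B$ is onto, since the indicator function of $x_B=b$ is split.

Its fibers are finite. To see this, fix $b$ and $l\notin B$, and let $c$ be a circuit supported in $B\cup\{l\}$ with $c_l>0$. Choose $s^\pm\in S$ with $\pm(b_j-s^\pm_j)c_j>0$ for all $j\in B\cap\operatorname{supp}c$. If $s\in S$ and $s_B=b$, separation gives $s^-_l\le s_l\le s^+_l$.

Now take $K$ so large that its interior contains all points of $S$ over $b+\{0,1\}^B$. The cube over $b$ found in Step 1 then has its vertices in $S$. So $T(S)$ contains a cube of type $B$ over every $b$.

*Step 3: covering $\mathbb R^n$.* By Lemma 1.6, the cubes of Step 1 project to parallelotopes with disjoint interiors in the zonotope $\pi(K)$. Their total volume is
$$\sum_B|\det(Y_j)_{j\in B}|\prod_{j\in B}(\beta_j-\alpha_j),$$
which is the volume of $\pi(K)$ [Sh]. Hence $\pi\colon T(F)\to\pi(K)$ is a homeomorphism.

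Given $s\in S$, choose $K$ with $s+[-1,1]^d$ in its interior. Then $T(F)$ and $T(S)$ agree near $s$, and $\pi(s)$ is interior to $\pi(K)$. So Lemma 1.4 applies to $T(S)$, and by Lemma 1.6 there is only one component. ∎

## 2. The Quasifold of a Star of Vectors

Let $Q\subset\mathbb R^n$ be a quasilattice, that is, a finitely generated subgroup spanning $\mathbb R^n$, and assume that it contains $Y_1,\dots,Y_d$. As in the generalized Delzant procedure, put
$$N=\{\exp(2\pi i x)\mid x\in\mathbb R^d,\ \pi(x)\in Q\}\subset T^d,$$
and let $N_{\mathbb C}=N\cdot\exp(\mathfrak n)\subset(\mathbb C^*)^d$ be its complexification. The characters of $T^d$ that are trivial on $N$ form the group of *periods*
$$P=\{(\langle m,Y_j\rangle)_j\mid \langle m,Q\rangle\subset\mathbb Z\}\subset E\cap\mathbb Z^d .$$
It has rank $n$ if $Q$ is a lattice, and it is zero if $Q$ is dense.

Let $N$ act on $\mathbb C^{2d}$ by $t\cdot(z,w)=(t_jz_j,\,t_j^{-1}w_j)_j$. Fix $\theta\in\mathbb R^d$ such that $\langle c,\theta\rangle\neq0$ for every circuit $c$. The zero level of the corresponding moment mapping is
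$$\{(z,w)\mid(|z_j|^2-|w_j|^2)_j\in A\},\qquad A=\theta+E.$$
The hyperplanes $x_j=0$ form a simple arrangement in the affine space $A$: those passing through any given point have independent indices.

To each of the $2d$ variables we attach a closed half-space of $A$,
$$D_{z_j}=\{x_j\le0\},\qquad D_{w_j}=\{x_j\ge0\}.$$
For a set $J$ of variables put $D_J=\bigcap_{y\in J}D_y$. The variables in $J$ vanish simultaneously somewhere on the zero level exactly when $D_J\neq\emptyset$. Let $U\subset\mathbb C^{2d}$ be the open set of points whose vanishing variables form such a set $J$. Let $U_0\subset U$ be defined by the equations $\sum_jc_jz_jw_j=0$, for $c\in\mathfrak n$.

**Definition 2.1 (Lawrence and hypertoric quasifolds).** We put $X=U/N_{\mathbb C}$ and $\mathcal H=U_0/N_{\mathbb C}$.

Thus $X$ is the complex toric quasifold [BP1] of the simple unbounded polyhedron $\{(u,v)\in\mathbb R^{2d}_{\ge0}\mid u-v\in A\}$. Its symplectic counterpart is the quotient of the zero level by $N$. Our proofs use only the complex description.

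**Remark 2.2 (The kite).** Let $Y_0,\dots,Y_4$ be the fifth roots of unity and let $Q$ be their $\mathbb Z$-span, so that $P=0$. The kite of [BP2] has inward normals $-Y_1,Y_2,-Y_3,Y_4$. Choose $\theta_1,\dots,\theta_4$ so that the lines $x_j=0$ carry its edges, and take $\theta_0$ large.

On the part of the zero level where $w_0=z_1=w_2=z_3=w_4=0$, the coordinate $z_0$ does not vanish. Use $N$ to make it real and positive. What remains is the reduction of $\mathbb C^4$ carried out in [BP2, Section 4]. Hence $M_0^+\subset\mathcal H\subset X$.

## 3. Line Bundles and Their Cohomology

A nonrational quasifold has too few functions to be described by coordinate rings (see [BP3]), so we work in homogeneous coordinates. Grade $R=\mathbb C[z,w]$ by
$$\deg z_j=e_j,\qquad \deg w_j=-e_j.$$
The Zariski closure of $N_{\mathbb C}$ is the diagonalizable group with character group $\mathbb Z^d/P$. By a *sheaf on $X$*, or *on $\mathcal H$*, we mean a quasicoherent algebraic sheaf on $U$, or on $U_0$, that is equivariant for this group. When $Q$ is a lattice these are the usual sheaves on the orbifold.

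Each $a\in\mathbb Z^d$ gives a *tautological* line bundle $L_a$, associated with the module $R(a)$. We use the same name for its restriction to $\mathcal H$. The complement of $U$ has codimension at least two, so every line bundle on $X$ is some $L_a$, with $a$ unique modulo $P$. We have
$$\operatorname{Ext}^i_X(L_a,L_b)=\bigoplus_{p\in P}H^i(U,\mathcal O)_{b-a+p},\tag{1}$$
and likewise on $\mathcal H$, with $U_0$ in place of $U$.

**Definition 3.1 (Tilting set).** A $P$-invariant set $S\subset\mathbb Z^d$ is *tilting* on $X$, or on $\mathcal H$, if:

1. $\operatorname{Ext}^i(L_s,L_{s'})=0$ for all $i>0$ and all $s,s'\in S$;
2. every complex of sheaves $\mathcal E$ with $R\operatorname{Hom}(L_s,\mathcal E)=0$ for all $s\in S$ is acyclic.

When $S/P$ is finite, this says that $\bigoplus_{s\in S/P}L_s$ is a tilting bundle in the usual sense [SV2]. Notice that $S=\mathbb Z^d$ satisfies condition 2, because $U$ and $U_0$ are quasi-affine.

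**Proposition 3.2.** For $a\in\mathbb Z^d$ the following are equivalent:

(a) $H^i(U,\mathcal O)_a=0$ for all $i>0$;

(b) $H^i(U_0,\mathcal O)_a=0$ for all $i>0$;

(c) $a$ contains no circuit $c$ with $\langle c,\theta\rangle<0$.

**Proof.** We decompose the cohomology of $U$ according to the Laurent monomials $z^uw^v$ with $u-v=a$. Let $G$ be the set of variables having negative exponent. Then, for $i>0$,
$$H^i(U,\mathcal O)_{(u,v)}=\widetilde H^{i-1}\Big(\bigcup_{y\in G}D_y;\ \mathbb C\Big).\tag{2}$$
This is the usual toric formula. To obtain it, cover $U$ by the affine sets on which the variables outside $J$ are nonzero, for $D_J\ne\emptyset$. The monomial is regular on such a set exactly when $G\cap J=\emptyset$. Hence the Čech complex computes the shifted reduced cohomology of the nerve of the $D_y$, $y\in G$, and the nerve theorem gives (2).

Suppose that $a$ contains a circuit $c$ with $\langle c,\theta\rangle<0$. Choose $(u,v)$ so that $G$ consists of the $z_j$ with $c_j<0$ and the $w_j$ with $c_j>0$. The complement of the union in (2) is
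$$\{x\in A\mid c_jx_j<0\text{ for all }j\in\operatorname{supp}c\}.$$
Since $\langle c,x\rangle=\langle c,\theta\rangle$ on $A$, this is the product of an open simplex and an affine space. The union is then homotopy equivalent to a sphere, and (a) fails.

Conversely, suppose that (2) is nonzero. Then $G$ is nonempty and the union is not all of $A$. In particular, $G$ contains no pair $z_j,w_j$. Let $I$ be the set of indices occurring in $G$. For $j\in I$ we have $a_j<0$ if $z_j\in G$, and $a_j>0$ if $w_j\in G$. So the complement of the union is the nonempty set
$$O=\{x\in A\mid a_jx_j<0\text{ for all }j\in I\}.$$
Assume that some $e\in E$ satisfies $a_je_j\ge0$ for all $j\in I$, with one strict inequality. Translation along $e$ preserves the union and pushes any compact subset of it into a single half-space. The union would then be acyclic, which is excluded.

By Stiemke's lemma there is therefore a $c'\in\mathfrak n$ with support $I$ and with the signs of $a$. For $x\in O$ we get $\langle c',\theta\rangle=\langle c',x\rangle<0$. Writing $c'$ as a sum of circuits that it contains, we see that (c) fails. This proves that (a) and (c) are equivalent.

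The equations of $U_0$ are generated by $d-n$ independent linear forms $\mu$ in the products $z_jw_j$. They form a regular sequence of degree zero. Hence $R\Gamma(U_0,\mathcal O)_a$ is the Koszul complex of $\mu$ on $R\Gamma(U,\mathcal O)_a$. If (a) holds, this gives (b), and also
$$H^0(U_0,\mathcal O)_a=(R/(\mu))_a.\tag{3}$$
If (a) fails, let $q>0$ be maximal with $H=H^q(U,\mathcal O)_a\ne0$. Then $H^q(U_0,\mathcal O)_a=H/\mu H$. The monomials contributing to $H$ never have $u_j$ and $v_j$ both negative, so their total degree is at least $-\sum_j|a_j|$. By the graded Nakayama lemma $H/\mu H\neq0$, and (b) fails. ∎

For each circuit $c$, one of $\pm c$ is negative on $\theta$. From (1) we deduce:

**Corollary 3.3.** On either $X$ or $\mathcal H$, a $P$-invariant set satisfies condition 1 of Definition 3.1 if and only if it is separated.

## 4. The Tilting Sets Are the Tilings

This section proves the following theorem.

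**Theorem 4.1.** For a $P$-invariant set $S\subset\mathbb Z^d$ the following are equivalent:

(i) $S$ is tilting on $X$;

(ii) $S$ is tilting on $\mathcal H$;

(iii) $S$ is the vertex set of a complete tiling.

We first need two lemmas on generation.

**Lemma 4.2.** Let $S$ be $P$-invariant. Suppose that $T(S)$ contains a cube of type $B$ over $b$, for every basis $B$ and every $b\in\mathbb Z^B$. Then $S$ satisfies condition 2 of Definition 3.1, on both $X$ and $\mathcal H$.

**Proof.** Let $\mathcal T$ be the triangulated category generated by the $L_s$, $s\in S$, on $X$. It is enough to show that $\mathcal T$ contains every $L_a$, since the statement for $\mathcal H$ then follows by restriction.

Choose $x^0\in A$ with the following property: for each independent set $I$, the orthogonal projection $x^I$ of $x^0$ to the flat $\{x_I=0\}$ has $x^I_l\ne0$ for all $l\notin I$. A generic point will do, because the arrangement is simple.

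For a set $J$ of variables, let $\mathcal O_J$ be the sheaf associated with $R/(J)$, and let $\delta(J)$ be the distance from $x^0$ to $D_J$. We prove that
$$\mathcal O_J\otimes L_a\in\mathcal T\quad\text{for all }a\in\mathbb Z^d,$$
by descending induction on $\delta(J)$, which takes finitely many values. The case $J=\emptyset$ is what we want. If $D_J$ is empty, then $\delta(J)=\infty$ and $\mathcal O_J=0$.

*Step 1: reduction to an independent set.* Let $x$ be the point of $D_J$ nearest to $x^0$. Let $I$ be the set of indices occurring in $J$ for which $x_j=0$. This set is independent, and $x=x^I$.

By the Lagrange multiplier rule, $x$ is also the nearest point of $D_{J'}$, for some $J'\subset J$ having exactly one variable for each $j\in I$. (If both $z_j$ and $w_j$ belong to $J$, keep the one selected by the sign of the multiplier.) The Koszul complex of $J\setminus J'$ resolves $\mathcal O_J$ by twists of $\mathcal O_{J'}$. Since $\delta(J')=\delta(J)$, we may assume that $J=J'$.

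*Step 2: only $a_I$ matters.* Let $l\notin I$. Since $x_l\neq0$, one variable $y\in\{z_l,w_l\}$ has $x\notin D_y$. The nearest point is unique, so $\delta(J\cup\{y\})>\delta(J)$. In the exact sequence
$$0\to\mathcal O_J\otimes L_{a-\deg y}\xrightarrow{\ y\ }\mathcal O_J\otimes L_a\to\mathcal O_{J\cup\{y\}}\otimes L_a\to0$$
the last term lies in $\mathcal T$ by induction, for every $a$. As $\deg y=\pm e_l$, whether $\mathcal O_J\otimes L_a$ lies in $\mathcal T$ depends only on $a_I$.

*Step 3: using a cube.* The Koszul resolution of $\mathcal O_J\otimes L_a$ consists of the line bundles indexed by the vertices of a cube of type $I$ with a corner at $a$. Taking faces of the given cubes, we see that $T(S)$ contains a cube of type $I$ over every point of $\mathbb Z^I$. So we can change the coordinates of $a$ outside $I$ until all these vertices lie in $S$. Then $\mathcal O_J\otimes L_a\in\mathcal T$. ∎

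**Lemma 4.3.** If $S$ is tilting on $X$ or on $\mathcal H$, then $S$ is determining.

**Proof.** Let $V$ be $U$ or $U_0$, according to the case. Refine the grading to $\mathbb Z^d\times\mathbb Z$ by also recording the total degree, and let $L_{a,k}$ be the corresponding equivariant line bundles on $V$. They are compact objects of the derived category, since $V$ has a finite invariant affine cover.

For a complex $\mathcal E$ with the finer grading, $R\operatorname{Hom}(L_s,\mathcal E)$ is the direct sum of the $R\operatorname{Hom}(L_{s+p,k},\mathcal E)$ over $p\in P$ and $k\in\mathbb Z$. Hence the $L_{s,k}$, with $s\in S$, have no higher extensions and have zero right orthogonal. Each has endomorphism ring $\mathbb C$; on $U_0$ this follows from (3). By Theorem A.2, any $L_{a,0}$ is isomorphic in the derived category to a bounded complex $\mathcal C$ of finite sums of the $L_{s,k}$.

Let $B$ be a basis and let $x^B\in A$ be the vertex with vanishing $B$-coordinates. Define a point $p_B\in U_0$ by setting $z_l=1$ where $x^B_l>0$, setting $w_l=1$ where $x^B_l<0$, and setting all other variables to zero. The coordinate subtorus $(\mathbb C^*)^B$ fixes $p_B$. Its character on the fiber of $L_{a,k}$ is $a_B$, up to a fixed sign convention.

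Compare the Euler characters of the fibers of $L_{a,0}$ and $\mathcal C$ at $p_B$. For every function $f_B$ on $\mathbb Z^B$ we obtain
$$f_B(a_B)=\sum_i(-1)^i\sum_{L_{s,k}\text{ in }\mathcal C^i}f_B(s_B),$$
where summands are counted with multiplicity. The complex $\mathcal C$ does not depend on $B$. Summing over $B$, we see that a split function vanishing on $S$ vanishes at $a$. ∎

**Proof of Theorem 4.1.** Assume (iii). Then $S$ is separated by Proposition 1.5, so Corollary 3.3 and Lemma 4.2 give (i) and (ii). Assume (i) or (ii). Then $S$ is separated by Corollary 3.3 and determining by Lemma 4.3, so Proposition 1.8 gives (iii). ∎

Condition (iii) does not involve $\theta$. Together with Theorem A.2 this gives:

**Corollary 4.4.** For a complete $P$-invariant tiling with vertex set $S$, let $\mathcal A_S$ be the linear category with objects $S/P$ and morphisms $\operatorname{Hom}(s,s')=\bigoplus_{p\in P}R_{s'-s+p}$. Then the derived category of $X$ is equivalent to that of $\mathcal A_S$-modules. In particular, all these tilings are derived equivalent to one another.

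**Corollary 4.5.** Let $Q$ be a lattice. The tilting bundles on the orbifold $X$ that are sums of distinct line bundles are in bijection with the $P$-invariant tilings. The same tilings classify the tilting sets on the hypertoric orbifold $\mathcal H$.

**Proof.** We need only check that a $P$-invariant tiling $T$ is complete and has finitely many vertices modulo $P$. Since $\pi(P)$ is a lattice in $\mathbb R^n$, the quotient $T/P$ is compact, which gives finiteness. Moreover, for a basis $B$, the projection $T\cong\mathbb R^n\to\mathbb R^B$ is at bounded distance from a linear isomorphism. It is therefore onto, by degree theory. A preimage of the center of $b+[0,1]^B$ lies in a cube of type $B$ over $b$. ∎

**Remark 4.6.** Take $Q=\mathbb Z^2$ and the vectors $(k,0)$, $(0,k)$, $(k,k)$. The tilting bundles have $3k^2$ summands and correspond to lozenge tilings of a torus. Up to tensoring with a line bundle, the zonotope construction yields only
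$$S=\{a\in\mathbb Z^3\mid-1\le a_1+a_2-a_3\le1\}.$$
The $k^2$ classes of vertices at level $-1$ are the centers of hexagons with disjoint interiors. Flipping these hexagons independently already produces $2^{k^2}$ different tilting bundles.

## 5. Chern Classes and the Penrose Tilings

The real first Chern class of $L_a$ is its infinitesimal character, namely the class of $a$ in $\mathfrak n^*=\mathbb R^d/E$. This is the internal space of the cut and project method. The cohomology computed in Section 3 sees only signs, and it is through the Chern classes that the golden ratio enters.

**Definition 5.1 (Width).** The *width* of $S$ along a circuit $c$ is
$$\operatorname{wd}_c(S)=\sup_{s,s'\in S}\langle c,s-s'\rangle .$$

Put $|c|=\sum_j|c_j|$ and $h=(\frac12,\dots,\frac12)$. For $\gamma\in\mathbb R^d$ define
$$W_\gamma=\{a\in\mathbb Z^d\mid|\langle c,a+h-\gamma\rangle|\le|c|/2\ \text{ for all circuits }c\}.$$
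By the decomposition into circuits, these inequalities hold for all $c\in\mathfrak n$. They therefore say that $a+h-\gamma\in E+[-\frac12,\frac12]^d$. In other words, the Chern class of $L_a$ lies in de Bruijn's window, suitably translated.

Call $\gamma$ *regular* if $\langle c,\gamma\rangle\notin\langle c,\mathbb Z^d\rangle$ for every circuit $c$. In that case all the inequalities are strict, and
$$W_\gamma=\{\lfloor x\rfloor\mid x\in\gamma+E\}$$
is the vertex set of de Bruijn's *multigrid tiling* [dB]. This tiling is $P$-invariant. It is also complete, since the point of $\gamma+E$ with $x_B=b+(1,\dots,1)$ gives a cube of type $B$ over $b$.

**Theorem 5.2.** Assume that $d\ge n+2$, that any $n$ of the $Y_j$ form a basis, and that any $n+2$ of them are linearly independent over $\mathbb Q$. Let $S$ be a tilting set.

1. For every circuit $c$ we have $\operatorname{wd}_c(S)\ge|c|$.
2. Equality holds for all circuits if and only if $S\subset W_\gamma$ for some $\gamma$. In this case $\gamma$ is unique modulo $E$, and we call it the *center* of $S$.
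3. If the center is regular, then $S=W_\gamma$.

The hypotheses hold for the pentagonal, octagonal and icosahedral stars.

**Proof.** *Step 1: the inequality.* Let $C$ be the support of $c$, which has $n+1$ elements, and let $\sigma\in\mathbb Z^C$ be the vector of signs of $c$. By Corollary 3.3 and Lemma 4.3, the projection $S_C\subset\mathbb Z^C$ is separated and determining for the vectors $|c_j|Y_j$, $j\in C$. The relations among these vectors form the line $\mathbb R\sigma$.

By Proposition 1.8, every line $a+\mathbb R\sigma$ with $a\in\mathbb Z^C$ meets $T(S_C)$. Rounding, we see that $a+\mathbb Z\sigma$ meets $S_C$. So every element of $\langle c,\mathbb Z^C\rangle$ is congruent, modulo $\langle c,\sigma\rangle=|c|$, to an element of $\langle c,S\rangle$. By rational independence the group $\langle c,\mathbb Z^C\rangle$ is dense in $\mathbb R$. This proves 1.

If $S\subset W_\gamma$, then equality holds for all $c$, and $\langle c,\gamma\rangle$ is the midpoint of the range of $\langle c,s+h\rangle$ on $S$. This determines $\gamma$ modulo $E$.

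Assume now that equality holds for all circuits, and let $m_c$ be this midpoint. We must show that $c\mapsto m_c$ is the restriction of a linear function.

*Step 2: linearity on $n+2$ indices.* Let $\Omega=B\cup\{k,l\}$, with $B$ a basis and $k,l$ two further indices. Choose $\gamma$ with $\langle c,\gamma\rangle=m_c$ for the circuits supported on $B\cup\{k\}$ and on $B\cup\{l\}$.

For $b\in\mathbb Z^B$ let $x\in\gamma+E$ be the point with $x_B=b+(1,\dots,1)$. Let $s$ run over the vertices of the cube of type $B$ over $b$ in $T(S)$, and put $r=s+h-x$. Then $r_B$ runs over $\{\pm\frac12\}^B$, while $r_k$ and $r_l$ depend only on $b$. For every $c\in\mathfrak n$,
$$\langle c,s+h\rangle-\langle c,\gamma\rangle=\langle c,r\rangle .$$
For the two chosen circuits the left side has absolute value at most $|c|/2$. This forces $|r_k|\le\frac12$ and $|r_l|\le\frac12$.

Modulo $\mathbb Z^2$ we have $(r_k,r_l)\equiv(\frac12-x_k,\frac12-x_l)$. By Kronecker's theorem and rational independence, these points are dense in the torus as $b$ varies. Hence the pairs $(r_k,r_l)$ are dense in $[-\frac12,\frac12]^2$.

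For any circuit $c'$ supported in $\Omega$, the numbers $\langle c',r\rangle$ therefore come arbitrarily close to both $|c'|/2$ and $-|c'|/2$. Since $\operatorname{wd}_{c'}(S)=|c'|$, we conclude that $m_{c'}=\langle c',\gamma\rangle$. So $m$ is linear on the circuits supported in $\Omega$.

*Step 3: linearity on all circuits.* Fix a basis $B$. Choose $\gamma$ with $m_c=\langle c,\gamma\rangle$ for the circuits having only one index outside $B$. We prove this identity for every circuit $c$, by induction on the number of its indices outside $B$.

If $k,l$ are two such indices, pick $j\in B\setminus\operatorname{supp}c$ and put $\Omega=\operatorname{supp}c\cup\{j\}$. The circuits on $\Omega\setminus\{k\}$ and $\Omega\setminus\{l\}$ have fewer indices outside $B$, and they span the plane of relations supported in $\Omega$. Step 2 gives the identity for $c$. Thus $S\subset W_\gamma$, which proves 2.

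If $\gamma$ is regular, then $T(S)\subset T(W_\gamma)$ and $\pi$ maps both bijectively onto $\mathbb R^n$. This proves 3. ∎

We return to the quasifold $X$ of Remark 2.2. By de Bruijn's theorem [dB], the Penrose rhombus tilings are the multigrid tilings with $\gamma$ regular and $\sum_j\gamma_j\in\mathbb Z$, together with their limits as $\gamma$ tends to a singular value. A limit is again complete and lies in the limiting $W_\gamma$, because the cube over a given $b$ stays in a bounded region. Since $\sum_jY_j=0$, the number $\sum_j\gamma_j$ depends only on $\gamma$ modulo $E$. Finally, kite and dart tilings correspond to Penrose rhombus tilings [BP2, Remark 2.3]. Theorems 4.1 and 5.2 now give the following answer to the problem we started from.

**Corollary 5.3.** Every kite and dart tiling, at a fixed scale and orientation, defines a tilting collection of line bundles on the same quasifold $X\supset M_0^+$.

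1. Two tilings define the same collection, up to tensoring with a line bundle, if and only if they are translates of each other.
2. These collections have the least possible width along every circuit, and their center is de Bruijn's parameter.
3. Conversely, a tilting collection of least width whose center $\gamma$ is regular and satisfies $\sum_j\gamma_j\in\mathbb Z$ comes from a kite and dart tiling.

**Remark 5.4.** Regularity is used in the converse. For singular $\gamma$ the set $W_\gamma$ contains more than one tiling, and we do not determine here which of them obey the matching rules.

## Appendix

Let $F$ be a family of subsets of a finite set. A set $Z$ is *shattered* by $F$ if every subset of $Z$ is the intersection of $Z$ with a member of $F$. It is *strongly shattered* if there is a set $Z_0$, disjoint from $Z$, such that $Z_0\cup Z'\in F$ for all $Z'\subset Z$.

**Theorem A.1** ([Pa]; [BR, BCDK]). The family $F$ shatters at least $|F|$ sets. If it shatters exactly $|F|$ sets, then each of them is strongly shattered.

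**Theorem A.2** ([Ke, Ne, BS]). Let $\mathcal D$ be the derived category of a Grothendieck abelian category. Let $\mathcal S$ be a set of compact objects with zero right orthogonal, such that $\operatorname{Hom}(L,L'[i])=0$ for all $L,L'\in\mathcal S$ and $i\neq0$. Then $\mathcal D$ is equivalent to the derived category of modules over the full subcategory $\mathcal S$. If, moreover, the objects of $\mathcal S$ have local endomorphism rings, then every compact object is isomorphic to a bounded complex of finite sums of objects of $\mathcal S$.

The first assertion is Keller's. For the second, the compact objects form the thick hull of $\mathcal S$ [Ne]. Finite sums of objects of $\mathcal S$ form a Krull–Schmidt category. Its bounded homotopy category embeds fully in $\mathcal D$ and is idempotent complete [BS], so it equals this hull.
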